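\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\CC}{\underline{\mathbb{C}}^{N+1}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Nul}{\operatorname{Nul}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\db}{\bar\partial}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fp}{\mathfrak{p}}

\title{A Short Proof of the Index, Nullity and Integrability Theorems for
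Constant-Curvature Minimal 2-Spheres in Complex Projective Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Cui and Huang on the Morse index,
normal nullity and Jacobi fields of constant-curvature minimal two-spheres in
$\CP^N$. The Hessian of the energy is a difference of two squares, and its
inertia can be read off from the cohomology of line bundles on $\CP^1$. The
argument treats all codimensions at once and applies whenever the directrix is
a rational normal curve.
\end{abstract}

\section{Introduction}

This paper concerns the second variation of area at minimal two-spheres of
constant curvature in $\CP^N$. The Morse index counts the normal directions in
which area decreases, and the normal nullity counts the normal Jacobi fields.
Such a field is \emph{integrable} if it is the normal velocity of a family of
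minimal immersions. By the work of Eells--Wood \cite{EW}, a minimal two-sphere
in $\CP^N$ is an iterated Gauss transform of a holomorphic curve, its
\emph{directrix}. Up to isometry and reparametrization, those of constant
curvature are the Veronese maps \cite{BO,BJRW}, whose directrices are rational
normal curves.

Kimura \cite{Kimura} treated the holomorphic and anti-holomorphic Veronese
maps, and Montiel--Urbano \cite{MU} found the index and nullity of the
remaining one in $\CP^2$. Lemaire--Wood \cite{LW} proved integrability for all
harmonic two-spheres in $\CP^2$. Holomorphic sections were used to bound the
index from below in \cite{EW,Oliver}. The complete answer for the Veronese
maps is due to Cui--Huang \cite{CH}. They expand normal fields in
$\SU(2)$-modes, compute the resulting matrix blocks of the Jacobi operator,
and find the inertia of each block by a congruence with a tridiagonal matrix.
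Chen--Huang--Yi \cite{CHY} have since applied this method in hyperquadrics.

Our proof needs no formula for the Jacobi operator, no mode expansion and no
matrix calculation. We vary the flag formed by two consecutive osculating
spaces of the directrix. Chern--Weil theory then expresses the Hessian of the
energy as a difference of two squares. The first square vanishes on
holomorphic variations, and every variation is the sum of a holomorphic one
and one on which the second square vanishes. The index, the nullity and
integrability all follow from this decomposition.

The closest earlier argument is that of Ball--Madnick \cite{BM} for round
spheres, which was inspired by \cite{MU}. They join the second variation to a
nonnegative form by a chain of quadratic forms, consecutive members differing
by a difference of squares, and they remove one square or the other by solving
$\partial$- or $\db$-equations. We use the same mechanism. Here a single
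identity replaces the chain, and it comes from Lichnerowicz's homotopy
invariant \cite{Lich} instead of a Weitzenb\"ock formula. The flag is the
twistor lift of \cite{EW}; see also \cite{BR}. Jacobi fields were related to
infinitesimal deformations of holomorphic data in \cite{LW,Karpukhin}, and the
integrating families below are those of \cite{CH}.

Let $V_n$ be the space of complex binary forms of degree $n$, and let
$S^2=\mathbb P(V_1)$. Fix integers $N\ge n\ge1$ and $0\le k\le n$. For an
injective linear map $P:V_n\to\C^{N+1}$, let $\phi_P:S^2\to\CP^N$ be the $k$th
Gauss transform of the rational normal curve $[\ell]\mapsto[P\ell^n]$; it is
written out in \eqref{eq:flag}. If $P$ is isometric for an $\SU(2)$-invariant
inner product on $V_n$, then $\phi_P$ is the Veronese map denoted by
$\phi^N_{n-2k,n}$ in \cite{CH}. The index and nullity always refer to the
immersion of $S^2$, even when it covers its image twice.

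\begin{thm}\label{thm:index}
For every injective $P$, the minimal immersion $\phi_P$ satisfies
\[
 \Ind(\phi_P)=2k(n-k)(N+1),\qquad
 \Nul(\phi_P)=2\bigl((N+1)(n+1)-4\bigr).
\]
Thus it is stable exactly when $k\in\{0,n\}$. In the linearly full case $N=n$,
the index is $2k(n-k)(n+1)$ and the nullity is $2(n-1)(n+3)$.
\end{thm}

\begin{thm}\label{thm:integrable}
For each normal Jacobi field $V$ along $\phi_P$ there is a linear map
$M:V_n\to\C^{N+1}$ such that the maps $\phi_{P+tM}$, for small real $t$, form
a smooth family of minimal immersions with normal velocity $V$ at $t=0$.
\end{thm}

For the Veronese maps these are Theorems~1.1--1.3 of \cite{CH}. Their
description of the Jacobi kernel as an $\SU(2)$-module is recovered in
Corollary~\ref{cor:module}.

Section~\ref{sec:prelim} introduces the osculating flag and compares area with
energy. Section~\ref{sec:second} computes the Hessian, and
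Section~\ref{sec:index} deduces both theorems.

\section{Preliminaries}\label{sec:prelim}

This section fixes notation and collects the standard facts that we use. We
give $\CP^N$ the Fubini--Study metric $g_{\mathrm{FS}}$ of holomorphic
sectional curvature $4$; the choice of scale does not affect the theorems.

We write $\Gamma$, $\Omega^{1,0}$ and $\Omega^{0,1}$ for smooth sections and
forms on $S^2$, and $H^0$ for holomorphic sections. The canonical bundle is
$K=\cO(-2)$, and
\begin{equation}\label{eq:line}
 \dim H^0(\cO(d))=\max(d+1,0),\qquad H^1(\cO(d))=0\quad\text{for }d\ge-1.
\end{equation}
By Dolbeault's theorem, $H^1$ of a bundle vanishes exactly when $\db$ maps its
smooth sections onto its $(0,1)$-forms. Let $\cW$ be a Hermitian holomorphic
bundle with Chern connection $\nabla'+\nabla''$. The operator $\nabla'$ is
elliptic, and integration by parts shows that a $(1,0)$-form is orthogonal to
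its image exactly when it is holomorphic. This gives the Hodge decomposition
\begin{equation}\label{eq:hodge}
 \Omega^{1,0}(\cW)=\nabla'\Gamma(\cW)\oplus H^0(K\otimes\cW).
\end{equation}
See \cite[Chapters~0 and~1]{GH} for this background.

Let $\CC$ be the trivial Hermitian bundle over $S^2$, and let $\pi_B$ be the
orthogonal projection onto a smooth subbundle $B$. For orthogonal subbundles
$B$ and $C$, the second fundamental forms \cite{BW} are the
$\Hom(B,C)$-valued one-forms
\[
 A'_{BC}=\pi_C\,\partial|_B,\qquad A''_{BC}=\pi_C\,\db|_B .
\]
Differentiating the orthogonality relation gives $A''_{CB}=-(A'_{BC})^*$. A
form $a\,\dd z$ or $a\,\dd\bar z$ has squared norm
$\int|a|^2\,\dd x\,\dd y$, where $z=x+\mathrm iy$ and
$|a|^2=\operatorname{tr}a^*a$. Write $A'_{BB^\perp}=a'\dd z$ and
$A''_{BB^\perp}=a''\dd\bar z$. By the Gauss equation, the curvature of the
connection $\pi_B\dd$ has trace $(|a''|^2-|a'|^2)\,\dd z\wedge\dd\bar z$, so
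the Chern--Weil formula reads
\begin{equation}\label{eq:degree}
 \|A'_{BB^\perp}\|^2-\|A''_{BB^\perp}\|^2=-\pi\deg B.
\end{equation}
A map $\phi:S^2\to\CP^N$ is the same as a line subbundle $L\subset\CC$, and
$\phi^*T\CP^N=\Hom(L,L^\perp)$. Taking $B=L$ above, we have $\phi_x=a'+a''$
and $\phi_y=\mathrm i(a'-a'')$. Hence the energy is
\begin{equation}\label{eq:energy}
 E(L)=\|A'_{LL^\perp}\|^2+\|A''_{LL^\perp}\|^2 .
\end{equation}

Now fix an injective $P$ and use it to regard $V_n$ as a subspace of
$\C^{N+1}$. No assumption is made on the induced inner product. With
$V_{-1}=0$, define subbundles of $\CC$ by
\begin{equation}\label{eq:flag}
 F_{[\ell]}=\ell^{\,n-k+1}V_{k-1},\qquad G_{[\ell]}=\ell^{\,n-k}V_k,\qquad
 L=G\cap F^\perp,\qquad R=G^\perp .
\end{equation}
Thus $F\subset G$ and $\CC=F\oplus L\oplus R$. Since $\ell$ spans $\cO(-1)$,
the subbundles $F$ and $G$ are holomorphic, and multiplication of forms gives
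\begin{equation}\label{eq:splitting}
 F\cong\cO(k-n-1)^{\oplus k},\qquad G\cong\cO(k-n)^{\oplus(k+1)}.
\end{equation}
Any basis $z_0,z_1$ of $V_1$ gives a chart $\ell=z_1+zz_0$ of $S^2$. Put
$s(z)=\ell^n$. The derivative $s^{(j)}$ is a nonzero multiple of
$z_0^j\ell^{n-j}$ for $j\le n$. So $s,\dots,s^{(k-1)}$ is a frame of $F$, and
adding $s^{(k)}$ gives a frame of $G$. In particular,
\begin{equation}\label{eq:horizontal}
 \db F\subset F,\qquad \db G\subset G,\qquad \partial F\subset G,
\end{equation}
where the inclusions refer to the values of derivatives of local sections.

The line bundle $L$ is the $k$th Gauss transform $\phi_P$ of $[s]$, and it
depends smoothly on $P$. If the inner product on $V_n$ is $\SU(2)$-invariant,
then the monomials in a unitary basis of $V_1$ are orthogonal. In that case
$L$ is the orbit of the weight line $[z_0^kz_1^{n-k}]$, which is the Veronese
map.

Finally, let $\phi$ be a conformal harmonic, hence minimal, immersion of
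$S^2$. Let $Q_E$ be the Hessian of energy on all fields along $\phi$, and let
$Q_A$ be the Hessian of area on normal fields. The index of a real quadratic
form is the largest dimension of a negative definite subspace, and its kernel
is that of the associated bilinear form. Then $\Ind(\phi)$ is the index of
$Q_A$, the space of normal Jacobi fields is $\ker Q_A$, and
$\Nul(\phi)=\dim_{\mathbb R}\ker Q_A$. The next lemma is the genus-zero case
of a theorem of Ejiri--Micallef \cite{EM}. We include its proof.

\begin{lem}[Area and energy]\label{lem:area}
The forms $Q_E$ and $Q_A$ have the same index. The normal projection
$U\mapsto U^\perp$ maps $\ker Q_E$ onto $\ker Q_A$ with a kernel of real
dimension $6$.
\end{lem}

\begin{proof}
Let $g$ be the induced metric and $\phi_t$ a variation with velocity $U$.
Write $\phi_t^*g_{\mathrm{FS}}=c_tg+h_t$ with $h_t$ trace-free. Then $c_0=1$
and $h_t=th_U+O(t^2)$, where $h_U$ is linear in $U$. The energy and area
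densities are $c_t$ and $(c_t^2-\frac12|h_t|^2)^{1/2}$, which differ by
$\frac14t^2|h_U|^2+O(t^3)$. Hence
\begin{equation}\label{eq:EA}
 Q_E(U)=Q_A(U^\perp)+\tfrac12\textstyle\int|h_U|^2\,\dd A .
\end{equation}
If $g=e^{2u}|\dd z|^2$ and
$U=\dd\phi(\xi\partial_z+\bar\xi\partial_{\bar z})$ is tangential, then
$h_U=2e^{2u}\operatorname{Re}(\xi_{\bar z}\,\dd\bar z^2)$. So on tangential
fields, $U\mapsto h_U$ is the $\db$-operator of $T^{1,0}S^2=\cO(2)$. By
\eqref{eq:line}, it is onto and has a kernel of real dimension $6$. Therefore
$U\mapsto(U^\perp,h_U)$ maps onto all pairs consisting of a normal field and a
trace-free symmetric tensor, with the same kernel. By \eqref{eq:EA}, $Q_E$ is
the pullback under this map of the direct sum of $Q_A$ and a positive definite
form. Both assertions follow.
\end{proof}

\section{The second variation}\label{sec:second}

In this section we express the energy of a line bundle through a flag
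containing it, and then expand to second order.

\subsection{An energy identity}

\begin{lem}\label{lem:identity}
Let $\CC=F\oplus L\oplus R$ be any smooth orthogonal splitting with $L$ of
rank one, and put $G=F\oplus L$. Then
\begin{equation}\label{eq:identity}
 E(L)=-\pi(\deg F+\deg G)
 +2\bigl(\|A''_{FL}\|^2+\|A''_{GR}\|^2-\|A'_{FR}\|^2\bigr).
\end{equation}
\end{lem}

\begin{proof}
Put $\delta_{BC}=\|A'_{BC}\|^2-\|A''_{BC}\|^2$. Since
$\|A'_{LF}\|=\|A''_{FL}\|$ and $\|A''_{LF}\|=\|A'_{FL}\|$, equations
\eqref{eq:energy} and \eqref{eq:degree} give
\begin{gather*}
 E(L)=\delta_{FL}+\delta_{LR}+2\|A''_{FL}\|^2+2\|A''_{LR}\|^2,\\
 -\pi\deg F=\delta_{FL}+\delta_{FR},\qquad
 -\pi\deg G=\delta_{LR}+\delta_{FR}.
\end{gather*}
Eliminate $\delta_{FL}$ and $\delta_{LR}$, and use
$\|A''_{GR}\|^2=\|A''_{FR}\|^2+\|A''_{LR}\|^2$.
\end{proof}

\subsection{The Hessian as a difference of squares}

We return to the flag \eqref{eq:flag}. Consider the bundles
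\[
 \cE=\Hom(G,\CC),\qquad
 \fp=\{\gamma\in\cE:\gamma F\subset F,\ \gamma G\subset G\},\qquad
 \cW=\Hom(F,R).
\]
The bundle $\cE$ is holomorphic and $\fp$ is a holomorphic subbundle. We make
$\cW$ holomorphic by identifying $R$ with $\CC/G$; its Chern connection is
then induced by $\pi_F\dd$ and $\pi_R\dd$. We also regard $\cW$ as a smooth
subbundle of $\cE$, extending by zero on $L$.

Let $1\in H^0(\cE)$ be the inclusion. For $\alpha\in\Gamma(\cE)$ and small
real $t$, put
\[
 F_t=(1+t\alpha)F,\qquad G_t=(1+t\alpha)G,\qquad
 L_t=G_t\cap F_t^\perp,\qquad R_t=G_t^\perp .
\]
Let $l_t$ be a local section of $L_t$, smooth in $t$, with $l_0=l$.
Differentiating the conditions $l_t\in G_t$ and $l_t\perp F_t$ at $t=0$ gives
$\pi_R\dot l=\pi_R\alpha l$ and
$\langle\dot l,f\rangle=-\langle l,\alpha f\rangle$ for $f\in F$. So the
velocity of $L_t$ is
\[
 U_\alpha=\pi_R\alpha|_L-(\pi_L\alpha|_F)^*\in\Gamma(\Hom(L,R\oplus F)).
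\]
The map $\alpha\mapsto U_\alpha$ is real-linear, every field along $\phi_P$ is
in its image, and
\begin{equation}\label{eq:kerU}
 U_\alpha=0\iff\alpha\in\Gamma(\fp)\oplus\Gamma(\cW).
\end{equation}

Because $\partial F\subset G$, we can define
$D\alpha\in\Omega^{1,0}(\Hom(F,\CC))$ by
\[
 (D\alpha)f=\partial(\alpha f)-\alpha(\partial f)
\]
for local sections $f$ of $F$; the right side is tensorial in $f$. Put
\[
 D'\alpha=\pi_RD\alpha\in\Omega^{1,0}(\cW),\qquad
 D''\alpha=\bigl(\pi_L(\db\alpha)|_F,\ \pi_R\db\alpha\bigr).
\]
Thus $D''\alpha$ is the component of $\db\alpha$ orthogonal to $\fp$. From the
definitions and \eqref{eq:horizontal},
\begin{equation}\label{eq:vertical}
 D'\gamma=0\quad\text{for }\gamma\in\Gamma(\fp),\qquad
 D'w=\nabla'w\quad\text{for }w\in\Gamma(\cW).
\end{equation}

\begin{prop}[The Hessian]\label{prop:hessian}
The map $\phi_P$ is a conformal harmonic immersion, and for every
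$\alpha\in\Gamma(\cE)$,
\begin{equation}\label{eq:hessian}
 Q_E(U_\alpha)=4\bigl(\|D''\alpha\|^2-\|D'\alpha\|^2\bigr).
\end{equation}
\end{prop}

\begin{proof}
For local sections $v$ of $G$ and $f$ of $F$,
\[
 \db\bigl((1+t\alpha)v\bigr)=(1+t\alpha)\db v+t(\db\alpha)v,\qquad
 \partial\bigl((1+t\alpha)f\bigr)=(1+t\alpha)\partial f+t(D\alpha)f .
\]
By \eqref{eq:horizontal}, the first term on each right side lies in $G_t$, and
$(1+t\alpha)\db v$ lies in $F_t$ when $v$ is a section of $F$. Hence, with
$f_t=(1+t\alpha)f$ and $v_t=(1+t\alpha)v$,
\[
 A''_{F_tL_t}f_t=t\,\pi_{L_t}(\db\alpha)f,\qquad
 A''_{G_tR_t}v_t=t\,\pi_{R_t}(\db\alpha)v,\qquad
 A'_{F_tR_t}f_t=t\,\pi_{R_t}(D\alpha)f .
\]
The degrees of $F_t$ and $G_t$ are constant, so Lemma~\ref{lem:identity} gives
\[
 E(L_t)=E(L)+2t^2\bigl(\|D''\alpha\|^2-\|D'\alpha\|^2\bigr)+O(t^3).
\]
Every field along $\phi_P$ is some $U_\alpha$. Thus $\phi_P$ is harmonic and
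\eqref{eq:hessian} holds.

By \eqref{eq:horizontal}, $A'_{LF}=-(A''_{FL})^*=0$ and $A''_{LR}=0$. So the
parts $a'$ and $a''$ of $\dd\phi_P$ take values in the orthogonal bundles $R$
and $F$, and $\phi_P$ is weakly conformal. If $k>0$, then
$A'_{FL}s^{(k-1)}=\pi_Ls^{(k)}\dd z\ne0$, so $a''\ne0$. If $k=0$, then
$a's=\pi_Rs'\ne0$. Hence $\phi_P$ is an immersion.
\end{proof}

\section{Index, nullity and Jacobi fields}\label{sec:index}

We first determine the holomorphic variations of the flag. They split the
Hessian into a negative definite part and a nonnegative part, and both
theorems follow.

\subsection{Holomorphic variations}

Let $\cM=\Hom(V_n,\C^{N+1})$. The fibres of $G$ span $V_n$, so restriction to
$G$ embeds $\cM$ in $H^0(\cE)$. We will use the following consequence of
\eqref{eq:splitting} and \eqref{eq:line}:
\begin{equation}\label{eq:acyclic}
 \Hom(G,F)\ \text{ and }\ K\otimes\Hom(F,G)\ \text{ are sums of copies of }
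 \cO(-1),\text{ so both have }H^0=H^1=0.
\end{equation}

\begin{lem}\label{lem:holomorphic}
\leavevmode
\begin{enumerate}
\item[\textup{(a)}] $H^0(\fp)=\C\cdot1$ and $H^1(\fp)=0$.
\item[\textup{(b)}] $\dim_\C H^0(K\otimes\cW)=k(n-k)(N+1)$, and $D'$ maps
$H^0(\cE)$ onto $H^0(K\otimes\cW)$ with kernel $\cM$.
\item[\textup{(c)}] $\nabla'$ is injective on $\Gamma(\cW)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) An element of $\fp$ acts on the line $G/F$ by a scalar. Hence
$\fp=\cO\cdot1\oplus\Hom(G,F)$, and \eqref{eq:acyclic} applies.

(b) Apply \eqref{eq:acyclic} to the exact sequence
\[
 0\to K\otimes\Hom(F,G)\to K\otimes\Hom(F,\CC)
 \xrightarrow{\ \pi_R\ }K\otimes\cW\to0 .
\]
It shows that $\pi_R$ is an isomorphism on holomorphic sections. The middle
bundle is a sum of $k(N+1)$ copies of $\cO(n-k-1)$, which gives the stated
dimension.

If $\beta\in H^0(\cE)$, then $D\beta$ is holomorphic, so $D'\beta=0$ is
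equivalent to $D\beta=0$. This holds for $\beta\in\cM$. Conversely, $D\beta=0$
gives $\beta s^{(j)}=(\beta s)^{(j)}$ for $0\le j\le k$. The directrix is a
subbundle $\cO(-n)\subset G$, and the restriction of $\beta$ to it is a
holomorphic section of $\cO(n)^{\oplus(N+1)}$. So $\beta s$ is a polynomial in
$z$ of degree at most $n$. The coefficients of $s$ form a basis of $V_n$, so
$\beta s=Ms$ for some $M\in\cM$. Then $\beta s^{(j)}=Ms^{(j)}$ for
$0\le j\le k$, that is, $\beta=M$.

Finally, $\cE$ is a sum of $(k+1)(N+1)$ copies of $\cO(n-k)$. The rank of $D'$
on $H^0(\cE)$ is therefore
\[
 (N+1)\bigl((k+1)(n-k+1)-(n+1)\bigr)=k(n-k)(N+1),
\]
which proves surjectivity.

(c) If $\nabla'w=0$, then $\nabla''w^*=0$, so $w^*:\CC/G\to F$ is holomorphic.
It sends constant vectors to holomorphic sections of $F$. These vanish by
\eqref{eq:splitting}, and hence $w=0$.
\end{proof}

\subsection{The index and nullity}

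\begin{prop}[Inertia of the energy]\label{prop:inertia}
The index of $Q_E$ is $2k(n-k)(N+1)$. The map $M\mapsto U_M$ sends $\cM$ onto
$\ker Q_E$, and its kernel is $\C\cdot1$.
\end{prop}

\begin{proof}
Let $\cB$ be a complex complement of $\cM$ in $H^0(\cE)$. By
Lemma~\ref{lem:holomorphic}(b), $D'$ maps $\cB$ isomorphically onto
$H^0(K\otimes\cW)$. Given $\alpha\in\Gamma(\cE)$, we can thus use
\eqref{eq:hodge} and \eqref{eq:vertical} to write $D'\alpha=D'w+D'\beta$ with
$w\in\Gamma(\cW)$ and $\beta\in\cB$. Put $\sigma=\alpha-w-\beta$. Since
$U_w=0$, every field along $\phi_P$ has the form
\begin{equation}\label{eq:decomposition}
 U=U_\sigma+U_\beta,\qquad D'\sigma=0,\quad\beta\in\cB .
\end{equation}
As $D''\beta=0$, formula \eqref{eq:hessian} and its polarization give
\begin{equation}\label{eq:signs}
 Q_E(U_\sigma)=4\|D''\sigma\|^2,\qquad
 Q_E(U_\beta)=-4\|D'\beta\|^2,\qquad
 Q_E(U_\sigma,U_\beta)=0 .
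\end{equation}
So the fields $U_\beta$ form a negative definite subspace of real dimension
$2\dim_\C\cB=2k(n-k)(N+1)$, and the fields $U_\sigma$ form a complement on
which $Q_E\ge0$. This proves the index formula.

Let $U\in\ker Q_E$ be written as in \eqref{eq:decomposition}. Pairing it with
$U_\beta$ and with $U_\sigma$ in \eqref{eq:signs} gives $\beta=0$ and
$D''\sigma=0$. The second equation says that $\db\sigma\in\Omega^{0,1}(\fp)$.
Since $H^1(\fp)=0$, there is a $\gamma\in\Gamma(\fp)$ for which
$M=\sigma-\gamma$ is holomorphic. By \eqref{eq:vertical}, $D'M=0$, so
$M\in\cM$; and $U=U_M$ by \eqref{eq:kerU}. Conversely, every $M\in\cM$ has
$D'M=0$ and $D''M=0$, so $U_M\in\ker Q_E$.

If $U_M=0$, write $M=\gamma+w$ as in \eqref{eq:kerU}. Then $\nabla'w=D'M=0$,
so $w=0$ by Lemma~\ref{lem:holomorphic}(c). Thus $M\in H^0(\fp)=\C\cdot1$.
Conversely, $U_M=0$ for $M\in\C\cdot1$ by \eqref{eq:kerU}.
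\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:index}]
By Lemma~\ref{lem:area} and Proposition~\ref{prop:inertia}, the Morse index is
$2k(n-k)(N+1)$ and the normal nullity is
$\dim_{\mathbb R}\cM-2-6=2(N+1)(n+1)-8$.
\end{proof}

\subsection{Integrability and the Jacobi kernel}

\begin{proof}[Proof of Theorem~\ref{thm:integrable}]
By Lemma~\ref{lem:area} and Proposition~\ref{prop:inertia}, $V=U_M^\perp$ for
some $M\in\cM$. For small $t$ the map $P+tM$ is injective, and its flag is
$(1+tM)F\subset(1+tM)G$. So the smooth family $\phi_{P+tM}$ has velocity
$U_M$. Each member is a minimal immersion by Proposition~\ref{prop:hessian},
applied to $P+tM$.
\end{proof}

\begin{cor}[The Jacobi kernel]\label{cor:module}
Let $\phi_P$ be a Veronese map, and let $\SU(2)$ act on
$\C^{N+1}=V_n\oplus\C^{N-n}$, trivially on the second summand. Then
\[
 \ker Q_A\cong\bigoplus_{j=2}^{n}V_{2j}\ \oplus\ V_n^{\oplus(N-n)}
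\]
as real $\SU(2)$-modules, and as complex modules for any invariant complex
structure on $\ker Q_A$.
\end{cor}

\begin{proof}
The real-linear map $M\mapsto U_M^\perp$ from $\cM$ onto $\ker Q_A$ is
equivariant, and its kernel has real dimension $8$. An element
$g\in\mathrm{GL}(V_1)$ carries the flag \eqref{eq:flag} at $[\ell]$ to the
flag at $[g\ell]$, so $\phi_{Pg}=\phi_P\circ g$. The kernel therefore contains
the image $V_0\oplus V_2$ of $\mathfrak{gl}(V_1)$ in $\operatorname{End}V_n$,
and equals it by dimension. The Clebsch--Gordan formula gives
$\cM\cong\bigoplus_{j=0}^nV_{2j}\oplus V_n^{\oplus(N-n)}$, which proves the
real statement. Complex representations of $\SU(2)$ have real characters, so
they are determined by their underlying real modules.
\end{proof}

\end{document}
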